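# Simply connected surfaces of general type with $p_g=0$ from seven or eight lines, in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Lee and Nakayama on algebraically simply connected surfaces of general type with $p_g=q=0$ and $1\le K^2\le4$. For each value of $K^2$ we smooth a surface with one singular point, built from seven or eight lines in the plane. The construction is the same in every characteristic, and it removes all the exceptions in their theorem.

## 1. Introduction

**Theorem.** *Let $k$ be any algebraically closed field and let $\kappa\in\{1,2,3,4\}$. There is a smooth connected projective surface $S$ over $k$ with $K_S$ ample and*
$$K_S^2=\kappa,\qquad \pi_1^{\mathrm{alg}}(S)=1,\qquad H^1(S,\mathcal O_S)=H^2(S,\mathcal O_S)=H^2(S,\Theta_S)=0,$$
*where $\Theta_S$ is the tangent sheaf. In particular, $S$ is minimal of general type with $p_g=q=0$.*

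**Previous results.** Over $\mathbb C$, simply connected minimal surfaces of general type with $p_g=0$ were found by Barlow [Ba] for $K^2=1$, by Lee and Park [LP] for $K^2=2$, and by Park, Park and Shin [PPS1, PPS2] for $K^2=3,4$. For ampleness see [RS, PPS2]. Szabó [Sz] recently gave an arithmetic construction over $\mathbb C$ with $K^2=4$ and $K$ not ample.

For arbitrary $k$, the best result I know is the Main Theorem of Lee and Nakayama [LN], and I know no proof of it other than theirs. It is the theorem above with two exceptions in characteristic 2: existence for $\kappa=4$, and ampleness for $\kappa=1,2$. They leave these cases as an open problem.

**What is new.** The exceptional cases are settled here, and the proof is simpler in four ways.

1. The proof in [LN] uses eight configurations on rational elliptic surfaces, chosen according to the characteristic, with 27 singular points in all. We use four configurations of lines, each giving one singular point. No elliptic fibration appears.
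2. The obstruction space vanishes because the lines can be drawn one at a time, each through at most two intersection points of earlier lines. This is independent of the characteristic.
3. The smoothing is obtained by one Čech gluing. Cotangent complexes, versal deformations and Artin approximation are not needed.
4. One argument computes the fundamental group in all four cases, without Milnor fibres or rational blow-downs.

**Credit.** The strategy of contracting chains and then smoothing is due to Lee and Park. Working in mixed characteristic is the idea of [LN], and the toric chart in §4 follows their argument. The local smoothing and the gluing principle go back to [Wa, KSB]. The operations on logarithmic tangent sheaves in Lemma 2 are standard; see [RU, §4]. The meridian relation in Lemma 3 is used in [LP, PPS2]. Configurations of lines and conics were used to construct exotic 4-manifolds in [Mi].

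No result of these papers is assumed. We use only textbook material and classical theorems of Zariski, Abhyankar and Grothendieck, which are stated where they are needed.

**Conventions.** Let $W$ be a complete discrete valuation ring of characteristic zero with residue field $k$: the Witt ring if $\operatorname{char}k>0$, and $k[[s]]$ otherwise. We carry out the construction over $W$, so the points we blow up are sections over $W$. Tangent and canonical sheaves are relative to the base. A subscript $k$ denotes the closed fibre. "Case $\kappa$" is the construction giving $K^2=\kappa$.

## 2. Four chains of rational curves

### The lines

We choose $N$ lines $L_1,\dots,L_N$ in $\mathbb P^2_W$. A *multiple point* is a point on at least three of them. We name it by the indices of those lines.

**Cases 1 and 2** ($N=7$). Take four lines in $\mathbb P^2_k$, no three concurrent. Choose a point $P$ on none of them and on none of the three diagonals of this quadrilateral. Add three lines through $P$ that avoid the six vertices. Lift the lines to $W$, keeping the last three concurrent. Number them so that the only multiple point is $147$ in Case 1 and $157$ in Case 2.

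**Case 3** ($N=8$). Choose $\alpha,\beta,\gamma,\delta\in W$ with distinct nonzero residues. Let $L_8$ be the line at infinity, and put
$$L_1,L_2,L_6:\ x=0,\alpha,\beta;\qquad L_7,L_3,L_5:\ y=0,\gamma,\delta;\qquad L_4:\ x=y.$$
The multiple points are $147$, $1268$ and $3578$.

**Case 4** ($N=8$). Choose $\lambda\in W$ with residue different from $0,\pm1$. Let $L_4$ be the line at infinity, and put
$$L_7,L_5:\ x=0,1;\qquad L_3,L_6:\ y=0,1;\qquad L_2,L_8,L_1:\ x+\lambda y=0,1,\lambda.$$
The multiple points are $1248$, $346$, $457$ at infinity, and the three vertices $237$, $358$, $167$ of the unit square.

### The blow-ups

We denote strict transforms by the same letters.

**Step 1.** Let $Z\to\mathbb P^2_W$ be the blow-up of the multiple points $P$, with exceptional curves $e_P$. The total transform of the lines has simple normal crossings. The unstarred curves in the top row of each table below form the *path*. Consecutive curves of the path meet. The last curve of the path also meets the line printed in bold, called the *pivot*.

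**Step 2.** Blow up every point where two non-consecutive curves of the path meet.

**Step 3.** One of the new exceptional curves joins the last curve of the path to the pivot. Blow up its intersection with the pivot. In Cases 2 and 4, blow up once more, at the intersection of the newest exceptional curve with the pivot.

Let $\rho:M\to Z$ be the result. The path, followed by the one or two $(-2)$-curves produced in Step 3 (marked ∗), is now a chain
$$E=E_1+\dots+E_l,\qquad E_i^2=-b_i.$$
Every other $\rho$-exceptional curve is a $(-1)$-curve meeting $E$ transversally in two points. We call these curves *bridges*. The reduced total transform $B\subset M$ of the lines consists of $E$, the bridges and, in Case 1 only, $e_{147}$.

**Case 1:** $n=21$.

| $E_i$ | $L_1$ | $L_2$ | $\mathbf{L_3}$ | $L_4$ | $L_5$ | $L_6$ | $L_7$ | ∗ |
|---|---|---|---|---|---|---|---|---|
| $b_i$ | 3 | 3 | 4 | 2 | 3 | 3 | 3 | 2 |
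| $r_i$ | 8 | 3 | 1 | 1 | 1 | 2 | 5 | 13 |

**Case 2:** $n=123$.

| $E_i$ | $L_1$ | $L_2$ | $L_3$ | $L_4$ | $\mathbf{L_5}$ | $L_6$ | $L_7$ | $e_{157}$ | ∗ | ∗ |
|---|---|---|---|---|---|---|---|---|---|---|
| $b_i$ | 4 | 3 | 3 | 3 | 5 | 3 | 3 | 3 | 2 | 2 |
| $r_i$ | 34 | 13 | 5 | 2 | 1 | 3 | 8 | 21 | 55 | 89 |

**Case 3:** $n=377$.

| $E_i$ | $e_{147}$ | $L_1$ | $e_{1268}$ | $L_2$ | $L_3$ | $\mathbf{L_4}$ | $L_5$ | $L_6$ | $L_7$ | $e_{3578}$ | $L_8$ | ∗ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $b_i$ | 3 | 3 | 3 | 3 | 3 | 5 | 3 | 3 | 3 | 3 | 3 | 2 |
| $r_i$ | 144 | 55 | 21 | 8 | 3 | 1 | 2 | 5 | 13 | 34 | 89 | 233 |

**Case 4:** $n=1420$.

| $E_i$ | $L_1$ | $e_{1248}$ | $L_2$ | $e_{237}$ | $L_3$ | $e_{346}$ | $L_4$ | $e_{457}$ | $\mathbf{L_5}$ | $L_6$ | $e_{167}$ | $L_7$ | $L_8$ | $e_{358}$ | ∗ | ∗ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $b_i$ | 4 | 3 | 3 | 2 | 4 | 2 | 3 | 2 | 6 | 4 | 2 | 4 | 3 | 3 | 2 | 2 |
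| $r_i$ | 393 | 152 | 63 | 37 | 11 | 7 | 3 | 2 | 1 | 4 | 15 | 26 | 89 | 241 | 634 | 1027 |

The $b_i$ are found by counting blow-ups. A line through $q$ quadruple points has $b=N-4-q$, and the curve $e_P$ over an $m$-fold point has $b=m-1$, with the following corrections. Add $1$ at each end of the path. At the pivot, add the number of blow-ups in Step 3. In Case 1, subtract $1$ for $L_1,L_4,L_7$, since $e_{147}$ is not on the path.

Put $r_0=r_{l+1}=n$ and $a=r_1$. The tables show that $\gcd(a,n)=1$ and
$$r_{i-1}+r_{i+1}=b_ir_i,\qquad r_1+r_l=n,\qquad r_i<n/2\ \text{ for curves of the path.}\tag{1}$$
Let $p_i$ solve the same recursion with $p_0=0$ and $p_1=1$. Then $ap_i\equiv r_i \pmod n$. Running the recursion gives $p_{l+1}=1323,\ 15129,\ 142129,\ 2016400$ in the four cases. Thus
$$p_{l+1}=dn^2,\qquad\text{with } d=3 \text{ in Case 1 and } d=1 \text{ otherwise.}$$
In all cases $d\mid n$. The solution $dnr_i-p_i$ of the recursion starts with $dn^2,\ dna-1$ and vanishes at $i=l+1$. Hence the Hirzebruch–Jung continued fraction of the chain is
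$$[b_1,\dots,b_l]=\frac{dn^2}{dna-1}.\tag{2}$$

## 3. Three properties of the chains

Put $\Delta=\sum(1-r_i/n)E_i$. By (1) and adjunction, $(K_M+\Delta)\cdot E_i=0$ for all $i$.

**Lemma 1.** *We have $(K_M+\Delta)^2=\kappa$. Moreover $(K_M+\Delta)\cdot\Gamma>0$ for every irreducible curve $\Gamma\subset M_k$ not contained in $E_k$.*

*Proof.* Summing the recursion in (1) gives $\sum r_i(b_i-2)=2n-r_1-r_l=n$. Therefore
$$(K_M+\Delta)^2=K_M^2+K_M\cdot\Delta=K_M^2+\sum(b_i-2)-1.$$
In the four cases, Steps 1–3 use $1+12+1$, $1+14+2$, $3+14+1$ and $6+13+2$ blow-ups. So $K_M^2=-5,-8,-9,-12$, while $\sum(b_i-2)=7,11,13,17$. This gives $1,2,3,4$.

On a bridge joining $E_i$ to $E_j$, the degree of $K_M+\Delta$ is $1-(r_i+r_j)/n$. By (1) this is positive if both curves are on the path. The only other bridge joins $E_l$ to the pivot, and $r_l+1<n$. On $e_{147}$ in Case 1 the degree is $2-(8+1+5)/21>0$.

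Now suppose $\Gamma\not\subset B_k$. Let $C\subset Z$ be the sum of the curves of the path, let $C'\subset M$ be its strict transform, and put $\Phi=2K_Z+C$. Every centre in Steps 2 and 3 has multiplicity at most $2$ on the strict transform of $C$. Hence
$$2(K_M+\Delta)\equiv\rho^*\Phi+(2\Delta-C')+(\text{an effective $\rho$-exceptional divisor}).$$
By (1), every $E_i$ has positive coefficient in $2\Delta-C'$. If $H$ is the class of a line, then in the four cases $\Phi$ is linearly equivalent to
$$H-e_{147},\qquad H,\qquad (H-e_{1268})+(H-e_{3578}),\qquad H+(H-e_{1248}).$$
Now $H\cdot\rho(\Gamma)>0$. Also $(H-e_P)\cdot\rho(\Gamma)\ge0$, with equality only if $\Gamma$ comes from a line through $P$. This proves the claim in Cases 2, 3 and 4, because the line through $1268$ and $3578$ is $L_8$.

In Case 1, the degree can vanish only if $\Gamma$ is disjoint from $E$ and comes from a line through $147$. Such a line meets $L_2,L_3,L_5,L_6$ only at vertices of their quadrilateral, so it is a diagonal. This was excluded by the choice of $P$. ∎

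**Lemma 2.** $H^2(M,\Theta_M(-\log E))=0$.

*Proof.* For a simple normal crossing divisor $D$, each of the following operations preserves the vanishing of $H^2(\Theta(-\log D))$.

(i) *Blowing up a node of $D$ and taking the reduced total transform.* The new logarithmic tangent sheaf is the pull-back of the old one.

(ii) *Adding a smooth rational curve $L$ transversal to $D$, with $L^2\ge-1$.* Use $H^1(\mathcal O_L(L))=0$ and the exact sequence
$$0\to\Theta(-\log(D+L))\to\Theta(-\log D)\to\mathcal O_L(L)\to0.$$

(iii) *Removing a component $L$.* Use the same sequence and $H^2(\mathcal O_L(L))=0$.

Start from $H^2(\mathbb P^2_W,\Theta)=0$ and insert the lines in the order $L_N,\dots,L_1$. Before inserting $L_i$, use (i) to blow up the points of $L_i$ where exactly two earlier lines meet. Points on three earlier lines have already been blown up.

For each $i$, at most two multiple points have a name containing $i$ and at least two larger indices. So the transform of $L_i$ has self-intersection at least $-1$, and (ii) applies. In this way we reach $Z$ with the total transform of all the lines. Then (i) takes us to $(M,B)$, and (iii) to $(M,E)$. ∎

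**Lemma 3.** (a) *The map $\operatorname{Pic}M\to\mathbb Z^l$, $\mathcal L\mapsto(\mathcal L\cdot E_i)_i$, is surjective.*

(b) *If the construction is applied to complex lines with the same incidences, then $M\setminus E$ is simply connected.*

*Proof.* (a) Let $\varepsilon_1,\dots,\varepsilon_l$ be the images of the standard basis in the cokernel. The curves $E_i$ give the relations $\varepsilon_i=p_i\varepsilon_1$ and $dn^2\varepsilon_1=0$. A bridge joining $E_i$ to $E_j$ gives $(p_i+p_j)\varepsilon_1=0$.

Take the bridge over $L_2\cap L_5$ in Cases 1–3, and over $L_2\cap L_6$ in Case 4. Then $r_i+r_j=4,14,10,67$ respectively, which is prime to $n$. So $p_i+p_j$ is prime to $n$, and hence to $dn^2$. Thus $\varepsilon_1=0$.

(b) The group $H_1(M\setminus E,\mathbb Z)$ is the cokernel of $H_2(M,\mathbb Z)\to H_2(M,M\setminus E;\mathbb Z)=\mathbb Z^l$. It vanishes by the computation in (a). So it suffices to prove that $\pi_1(M\setminus E)$ is cyclic.

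Let $\mathcal N$ be a plumbing neighbourhood of $E$. Since $E$ is a chain, $\mathcal N\setminus E$ retracts onto a lens space and has cyclic fundamental group. We show that this group surjects onto $\pi_1(M\setminus E)$.

In all four tables, $L_2$ is not the pivot, and $e_P$ stands next to $L_2$ for each multiple point $P\in L_2$. The total transform of $L_2$ therefore consists of a subchain $E'\subset E$ and bridges $\Gamma_j$, each with exactly one end on $E'$. It has a neighbourhood $\mathcal T=\mathcal N'\cup\bigcup\mathcal T_j$, where $\mathcal N'\subset\mathcal N$ is a plumbing neighbourhood of $E'$ and the $\mathcal T_j$ are disjoint tubes around the $\Gamma_j$.

Each $\mathcal T_j\setminus E$ is a disc bundle over $\Gamma_j\setminus E\cong\mathbb C^*$. Its intersection with $\mathcal N'$ is the part over a small punctured disc, which carries its whole fundamental group. By van Kampen's theorem, $\pi_1(\mathcal N'\setminus E)\to\pi_1(\mathcal T\setminus E)$ is surjective.

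Finally, $\mathcal T$ contains a general line $\ell$ close to $L_2$. Zariski's theorem [Di, Ch. 4] says that for a line $\ell$ transversal to a reduced plane curve $A$, the map $\pi_1(\ell\setminus A)\to\pi_1(\mathbb P^2\setminus A)$ is surjective. Take $A=\bigcup L_i$. Since $\mathbb P^2\setminus A$ is Zariski open in $M\setminus E$, it follows that $\pi_1(\mathcal T\setminus E)\to\pi_1(M\setminus E)$ is surjective. Hence so is the map from $\pi_1(\mathcal N'\setminus E)$, and this map factors through $\pi_1(\mathcal N\setminus E)$. ∎

## 4. Contracting the chain

Let $v_0,v_1$ be a basis of $\mathbb Z^2$, and define $v_2,\dots,v_{l+1}$ by $v_{i-1}+v_{i+1}=b_iv_i$. Let $V$ be the affine toric surface over $W$ given by the cone $\langle v_0,v_{l+1}\rangle$. The rays $v_i$ define its resolution $\widetilde V$, with toric divisors $G_0,\dots,G_{l+1}$.

By (2) and [Fu, §§2.2, 2.6], the ring of $V$ is spanned by the monomials $u^iv^j$ with $i,j\ge 0$ and $i+(dna-1)j\equiv0\pmod{dn^2}$. Setting $x=u^{dn}$, $y=v^{dn}$ and $z=uv$, we get
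$$V=\operatorname{Spec}\big(W[x,y,z]/(xy-z^{dn})\big)_0.\tag{3}$$
The subscript denotes the part of degree zero for the $\mathbb Z/n$-grading with $\deg(x,y,z)=(1,-1,a)$. The divisor of $z^n$ is $n$ times the toric boundary, so $nK_V$ is Cartier.

**Proposition 4.** *There is a birational morphism $\mu:M\to X$ onto a flat projective $W$-scheme with the following properties.*

(a) *It contracts $E_k$ to a point $o$. The set $\Sigma=\mu(E)$ is finite over $W$, and $M\setminus E\cong X\setminus\Sigma$.*

(b) *Some affine neighbourhood $U$ of $\Sigma$ has an étale map to $V$ sending $o$ to the origin of $V_k$.*

(c) *$H^i(X,\mathcal O_X)=0$ for $i>0$, and $H^2(X,\Theta_X)=0$.*

(d) *$X_k$ is normal, $nK_{X_k}$ is an ample Cartier divisor, and $K_{X_k}^2=\kappa$.*

*Proof.* Let $I$ be the ideal of $E_k$ in $M$, and let $\mathcal L$ be a line bundle with all $\mathcal L\cdot E_i\ge0$. Then $I^j\mathcal L/I^{j+1}\mathcal L$ is the direct sum of the bundles $\mathcal L(-hE)|_{E_k}$ for $0\le h\le j$. Since $b_i\ge2$, these have nonnegative degree on each component of the chain, so their $H^1$ vanishes. We conclude:

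$(*)$ *$H^1(\mathcal L/I^j\mathcal L)=0$ for all $j$, and every section of $\mathcal L|_{E_k}$ extends to the formal completion of $M$ along $E_k$. In particular, $\mathcal L$ is trivial on this completion if all $\mathcal L\cdot E_i=0$.*

(a) We follow Artin's method [Ar]. Take a very ample divisor $A$ on $M$ with $H^1(M,\mathcal O(A))=0$. The chain is negative definite. So, after replacing $A$ by a large multiple, there is an effective divisor $D$ with support $E$ such that all $(A+D)\cdot E_i=0$.

By $(*)$ and the theorem on formal functions, $\mathcal O_D(A+D)$ has a nowhere vanishing section. This section lifts to $M$ because $H^1(\mathcal O(A))=0$. The sections coming from $\mathcal O(A)$ vanish on $E$ and embed $M\setminus E$. Thus $|A+D|$ defines a morphism, and its Stein factorization $\mu$ satisfies (a) and $\mu_*\mathcal O_M=\mathcal O_X$.

By $(*)$ and formal functions, $R^1\mu_*\mathcal O_M=0$, and the sections of $\mathcal L|_{E_k}$ in $(*)$ extend to $\mu^{-1}(U)$ for a small affine neighbourhood $U$ of $o$. Every such $U$ contains $\Sigma$. We shrink $U$ freely below.

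(b) By Lemma 3(a) there are line bundles of degrees $(1,0,\dots,0)$ and $(0,\dots,0,1)$ on the chain. Extending general sections from $E_k$ gives divisors $E_0$ and $E_{l+1}$ on $\mu^{-1}(U)$ that prolong the chain transversally at its two ends.

For a linear form $m:\mathbb Z^2\to\mathbb Z$, the divisor $\sum_{i=0}^{l+1}m(v_i)E_i$ has degree zero on $E_1,\dots,E_l$. It is therefore the divisor of a rational function $f_m$ on $\mu^{-1}(U)$. Choosing $f_m$ first for a basis, we arrange that $f_{m+m'}=f_mf_{m'}$.

If $m(v_i),m(v_{i+1})\ge0$, then $f_m$ is regular away from the $E_j$ with $j\ne i,i+1$. So the $f_m$ define, chart by chart, a morphism $\varphi:\mu^{-1}(U)\to\widetilde V$ with $\varphi^*G_i=E_i$.

For $1\le i\le l$, the map $E_{i,k}\to G_{i,k}$ is an isomorphism, since the point $G_{i,k}\cap G_{i+1,k}$ pulls back to one reduced point. Together with $\varphi^*G_i=E_i$, this shows that $\varphi$ is étale along $E_k$ and identifies the formal completions along the two chains. As $V$ is affine, $\varphi$ induces a map $U\to V$. By formal functions this map is an isomorphism on completed local rings at $o$, so it is étale near $o$.

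(c) For $i>0$ we have $H^i(X,\mathcal O_X)=H^i(M,\mathcal O_M)=0$.

Put $\mathcal F=\Theta_M(-\log E)$. Over $U$, the subsheaf $\Theta_M(-\log(E_0+E+E_{l+1}))$ is free, being the pull-back of the logarithmic tangent sheaf of the toric surface $\widetilde V$. The quotient of $\mathcal F$ by it is supported on $E_0\cup E_{l+1}$, which is finite over $U$. Hence $R^1\mu_*\mathcal F=0$, and Lemma 2 gives $H^2(X,\mu_*\mathcal F)=0$. The natural map $\mu_*\mathcal F\to\Theta_X$ is an isomorphism off the affine scheme $\Sigma$, so $H^2(X,\Theta_X)=0$.

(d) By (b), $X_k$ is normal and $nK_{X_k}$ is Cartier. The pull-back of $K_{X_k}$ is $K_{M_k}+\Delta_k$, since this divisor has degree zero on the chain. Now apply Lemma 1 and the Nakai–Moishezon criterion. ∎

## 5. Smoothing

Put $R=W[[t]]$.

**Proposition 5.** *There is a flat projective $R$-scheme $\mathcal X$ whose restriction to $t=0$ is $X$, and which is smooth over $R$ outside $\Sigma$. Every geometric fibre $S$ over $R[1/t]$ is connected, has $K_S$ ample with $K_S^2=\kappa$, and satisfies $H^1(\mathcal O_S)=H^2(\mathcal O_S)=H^2(\Theta_S)=0$.*

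*Proof.* **The local model.** Choose $c_1,\dots,c_d\in W$ with distinct nonzero residues. Deform (3) to the hypersurface
$$\mathcal V:\quad xy=\prod_{i=1}^d(z^n-c_it)\qquad\text{in}\qquad Y=\operatorname{Spec}R[x,y,z]_0.$$
It is flat over $R$, since its ring is a direct summand of a free $R$-module. The complement of the origin in $Y$ is covered by three smooth charts, with coordinates
$$(x^{\pm n},\,xy,\,zx^{-a}),\qquad (y^{\pm n},\,xy,\,zy^{a}),\qquad (w^{\pm1},\xi,\eta)=(z^{\pm n},\,xz^{-a'},\,yz^{a'}),$$
where $aa'\equiv1\pmod n$.

In the first two charts $\mathcal V$ is a graph. In the third it is $\xi\eta=\prod(w-c_it)$, and in every fibre the nonzero roots of the right side are simple. So $\mathcal V$ is smooth over $R$ outside $\{x=y=z=t=0\}$.

Also $-nK_Y\sim\operatorname{div}(xyz)^n$, because $Y$ is toric. By adjunction, $\omega^{\otimes n}$ is trivial on the smooth locus of $\mathcal V$.

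**Gluing.** Cover $X$ by $U_0=U$ and affine open sets $U_1,\dots,U_m$ disjoint from $\Sigma$. Modulo each power of $t$, deform $U_1,\dots,U_m$ trivially, and deform $U_0$ by the unique lifting of the étale map $U\to V$ along the thickening given by $\mathcal V$.

Suppose these pieces have been glued modulo $t^j$. Their pairwise overlaps are affine and smooth, so the gluing isomorphisms lift modulo $t^{j+1}$. The failure of the cocycle condition is a Čech 2-cocycle with values in $\Theta_X$. It is a coboundary by Proposition 4(c), so the lifts can be corrected.

We obtain compatible flat deformations of $X$ over all the rings $R/t^j$. An ample line bundle on $X$ lifts compatibly to them, since $H^2(X,\mathcal O_X)=0$. Grothendieck's existence theorem [EGA, 5.4.5] says that a proper formal scheme over an adic noetherian ring, with a line bundle that is ample modulo the ideal of definition, is the completion of a projective scheme. This gives a flat projective $R$-scheme $\mathcal X$.

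By construction, the completed local ring of $\mathcal X$ at $o$ is $R$-isomorphic to that of $\mathcal V$ at the closed origin. Each component of the non-smooth locus of $\mathcal X/R$ meets the closed fibre, so it contains $o$. The local model then shows that this locus lies in $t=0$, and hence in $\Sigma$.

**The fibres.** The local model also shows that the double dual $\mathcal H$ of $(\Omega^2_{\mathcal X/R})^{\otimes n}$ is invertible, since this can be checked on completed local rings. Its restriction to the normal surface $X_k$ agrees with $\mathcal O(nK_{X_k})$ off $o$, and therefore everywhere. So $\mathcal H$ is ample, with self-intersection $n^2\kappa$ on every fibre. On $S$ it restricts to $\mathcal O(nK_S)$.

We have $h^0(\mathcal O_{X_k})=1$, and $h^1(\mathcal O_{X_k})=h^2(\mathcal O_{X_k})=0$ by Proposition 4(c). By semicontinuity the same holds for $S$.

Since the fibres have dimension two, $H^2$ of a coherent sheaf on $\mathcal X$ commutes with any base change. The map $\Theta_{\mathcal X}|_X\to\Theta_X$ is an isomorphism off $\Sigma$, so
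$$H^2(\mathcal X,\Theta_{\mathcal X})\otimes_RR/t\cong H^2(X,\Theta_X)=0.$$
By Nakayama's lemma $H^2(\mathcal X,\Theta_{\mathcal X})=0$, and therefore $H^2(S,\Theta_S)=0$. ∎

## 6. The fundamental group

We use four classical results.

- **Abhyankar's lemma** [SGA1, X 3.6]. A finite extension of the fraction field of a discrete valuation ring of residue characteristic zero becomes unramified after adjoining a sufficiently divisible root of a uniformizer.
- **Purity** [SGA1, X 3.1]. A finite normal cover of a regular scheme that is étale in codimension one is étale.
- **Local connectedness** [SGA2, XIII 2.1]. If $(A,\mathfrak m)$ is a complete noetherian local domain of dimension at least $3$ and $f\in\mathfrak m$, then the punctured spectrum of $A/f$ is connected.
- **Specialization** [SGA1, X 1.8, 2.4]. The group $\pi_1^{\mathrm{alg}}$ of a connected proper variety is unchanged by an extension of algebraically closed fields. In a smooth proper family with geometrically connected fibres over an integral noetherian base, the group of the geometric generic fibre surjects onto that of every geometric fibre.

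**Proposition 6.** *The geometric generic fibre of $\mathcal X\to\operatorname{Spec}R$ is algebraically simply connected.*

*Proof.* Let $F$ be an algebraic closure of the fraction field of $W$. The variety $X_F\setminus\Sigma_F=(M\setminus E)_F$ has no nontrivial connected finite étale cover. Indeed, the lines and such a cover would be defined over a countable algebraically closed subfield of $F$. Embedding that subfield in $\mathbb C$ would contradict Lemma 3(b).

Since $R\subset F[[t]]$, it suffices to treat the geometric generic fibre of $\mathcal Y=\mathcal X\otimes_RF[[t]]$. Take a connected finite étale cover of that fibre. After replacing $t$ by a root of $t$, the cover is defined over $F((t))$. The scheme $\mathcal Y$ remains normal, because it is flat with normal fibres, and it is regular outside the finite set $\Sigma_F$.

Let $g:\mathcal Y'\to\mathcal Y$ be the normalization in the cover. By Abhyankar's lemma, after taking a further root of $t$, the map $g$ is étale over the generic point of $X_F$. By purity it is then étale outside $\Sigma_F$.

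The closed fibre $Y'_0$ of $\mathcal Y'$ is connected, since $\mathcal Y'$ is connected and proper over a complete local ring. At each point of $g^{-1}(\Sigma_F)$, the completed local ring of $\mathcal Y'$ is a three-dimensional domain, since $\mathcal Y'$ is normal and excellent. By local connectedness with $f=t$, removing these points does not disconnect $Y'_0$.

Thus $Y'_0\setminus g^{-1}(\Sigma_F)$ is a connected finite étale cover of $X_F\setminus\Sigma_F$ of degree $\deg g$. Hence $\deg g=1$. ∎

**Proof of the Theorem.** Let $S'=\mathcal X\otimes_Rk((t))$. By Propositions 5 and 6 and specialization over $\operatorname{Spec}R[1/t]$, the surface $S'$ has all the required properties over an algebraic closure of $k((t))$.

Spread $S'$ out to a smooth projective family with geometrically connected fibres over a finitely generated $k$-subalgebra of $k((t))$. After shrinking the base, every fibre has ample canonical class with square $\kappa$ and satisfies the three vanishing statements. Let $S$ be a fibre over a closed point. It is defined over $k$, and $\pi_1^{\mathrm{alg}}(S)=1$ by specialization. ∎
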